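\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Progression-free sets and large abelian sections]{Progression-free sets in finite groups\\and large abelian sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
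We prove Sabatini's conjecture on progression-free sets for three-term progressions: the maximum density of such a set in a finite group $G$ is bounded, up to a constant factor, by a fixed positive power of the maximum density in an interval of length $|G|$. With Raghavan's theorem this gives
\[
 r_3(G)\,\leq\,C\,|G|\exp\left(-c\left(\frac{\log|G|}{\log\log|G|}\right)^{1/6}\right).
\]
The main ingredient is a positive answer, for all but finitely many primes $p$, to a question of Pyber: every finite $p$-group $P$ has an abelian section of order at least $|P|^c$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $r_k(N)$ be the largest size of a subset of $\{1,\ldots,N\}$ with no arithmetic progression of $k$ distinct terms, and put $\rho_k(N)=r_k(N)/N$. Roth \cite{Rot53} proved in 1953 that $\rho_3(N)\to0$, and the rate of decay is still unknown. An example of Behrend \cite{Beh46} shows that
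\begin{equation}\label{eq:Behrend}
 \rho_k(N)\>\geq\>\rho_3(N)\>\geq\>\exp\bigl(-C\sqrt{\log N}\bigr)\qquad(k\geq3).
\end{equation}
Kelley and Meka \cite{KM23} found the first upper bound of this shape. Their exponent was improved by Bloom and Sisask \cite{BS23} and then by Raghavan \cite[Theorem~1.4]{Rag26}, whose estimate
\begin{equation}\label{eq:Raghavan}
 \rho_3(N)\>\ll\>\exp\left(-c\left(\frac{\log N}{\log\log N}\right)^{1/6}\right)
\end{equation}
is the present record. Quasipolynomial bounds for every $k$ are claimed in \cite{OAI26}.

The same problem can be posed in any finite group $G$. Call $X\subseteq G$ \emph{$k$-progression-free} if $x,xy,\ldots,xy^{k-1}\in X$ forces $y=1$. We write $r_k(G)$ for the largest size of such a set, and $\rho_k(G)=r_k(G)/|G|$. After the qualitative results of \cite{BMZ97,Sol13}, Sanders \cite{San17} bounded $\rho_3(G)$ by passing to a coset of the large abelian subgroup found by Pyber \cite{Pyb97}. Recently Sabatini \cite{Sab26} showed that subgroups of nilpotency class $2$ serve equally well, and deduced that
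\begin{equation}\label{eq:Sabatini}
 \rho_3(G)\>\ll\>\exp\left(-c\,\frac{(\log|G|)^{1/6}}{(\log\log|G|)^{1/3}}\right).
\end{equation}
He also predicted that nothing should be lost in going from intervals to groups, apart from a constant in the exponent.

\begin{conjecture}[Sabatini \cite{Sab26}]\label{conj}
Given $k\geq3$, the inequality $\rho_k(G)\ll_k\rho_k(|G|)^{\theta_k}$ holds for some $\theta_k>0$ and all finite groups $G$.
\end{conjecture}

For $k=3$ and abelian $G$ this is \cite[Proposition~5.1]{Sab26}. Our main result settles the case $k=3$.

\begin{theorem}[From intervals to arbitrary groups]\label{thm:main}
There is an absolute constant $\theta>0$ such that
\[ \rho_3(G)\>\ll\>\rho_3(|G|)^\theta \]
for all finite groups $G$.
\end{theorem}

Reduction modulo $N$ creates no new progressions in an interval of length $\lceil N/2\rceil$, so $\rho_3(\Z/N\Z)\geq\rho_3(N)/2$. Theorem~\ref{thm:main} is therefore optimal up to the value of $\theta$, whatever the true size of $\rho_3(N)$ may be. Inserting \eqref{eq:Raghavan} improves \eqref{eq:Sabatini} as follows.

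\begin{corollary}[Raghavan's bound for all finite groups]\label{cor:main}
For an absolute constant $c>0$ and every finite group $G$ of order at least $3$,
\[
 r_3(G)\>\ll\>|G|\exp\left(-c\left(\frac{\log|G|}{\log\log|G|}\right)^{1/6}\right).
\]
\end{corollary}

The extra loss in \eqref{eq:Sabatini} arises because the subgroup of class $2$ provided by \cite{Sab22} may have order only $|G|^{c/\log\log|G|}$. As explained in \cite{Sab26}, the difficult groups are the nilpotent ones, where one meets a question of Pyber \cite{Pyb97}: does every finite $p$-group $P$ have an abelian section of order at least $|P|^c$? This is \cite[Problem~14.76]{Kou} and \cite[Conjecture~6]{Sab22}; see also \cite{ES25}. If $|P|=p^n$, then the derived series gives a section of order $p^{cn/\log n}$, and we know of no better general bound in the literature. We answer the question for all but finitely many primes.

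\begin{theorem}[Pyber's question for large primes]\label{thm:Pyber}
There are absolute constants $c>0$ and $p_0$ such that, for $p\geq p_0$, every finite $p$-group $P$ has a normal subgroup $H$ of class at most $2$ with $|H:H'|\geq|P|^c$.
\end{theorem}

We first prove the analogous statement for nilpotent Lie algebras. The Lazard correspondence then handles groups whose class is small compared with $p$. We remove this restriction by showing that a $p$-group of bounded derived length has a large characteristic subgroup of bounded class.

The group theory does not depend on $k$. Let $\rk_p(G)$ be the largest $r$ such that $\F_p^r$ is a section of $G$, and let $\rk(G)=\max_p\rk_p(G)$.

\begin{theorem}[Progressions of any length]\label{thm:allk}
There are absolute constants $C,\theta>0$ such that
\[ \rho_k(G)\>\leq\>C^{\rk(G)}\rho_k(|G|)^\theta \]
for all $k\geq3$ and all finite groups $G$.
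\end{theorem}

For $k=3$, the factor $C^{\rk(G)}$ is removed with the theorem of Ellenberg and Gijswijt \cite{EG17}, as was done for abelian groups in \cite{Sab26}. We do not prove Conjecture~\ref{conj} for $k\geq4$, but it would now follow from an exponential bound in $\F_p^d$ (Remark~\ref{rem:allk}). Pyber's question also remains open for $p<p_0$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $k=3$ & $k\geq4$\\ \hline
Intervals $\to$ Abelian groups & \cite{Sab26} & open\\ \hline
Abelian groups $\to$ Class $2$ & \multicolumn{2}{c|}{\cite{Sab26}}\\ \hline
Class $2$ $\to$ $p$-groups, $p\geq p_0$ & \multicolumn{2}{c|}{Theorem~\ref{thm:Pyber}}\\ \hline
Intervals $\to$ Arbitrary groups & Theorem~\ref{thm:main} & up to a factor $C^{\rk(G)}$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The state of Conjecture~\ref{conj}.}
\end{table}

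After the preliminaries of Section~\ref{sec:prelim}, we treat Lie algebras in Section~\ref{sec:Lie} and prove Theorem~\ref{thm:Pyber} in Section~\ref{sec:pgroups}. Theorems~\ref{thm:allk} and~\ref{thm:main} are proved in Sections~\ref{sec:arbitrary} and~\ref{sec:three} respectively.

\vspace{0.2cm}\noindent
{\bfseries Notation.} Groups are finite, vector spaces are finite-dimensional, and ``class $2$'' means nilpotent of class at most $2$. We write $G'$ for the derived subgroup, $G^n$ for the subgroup generated by $n$th powers, and $d(G)$ for the least number of generators. Constants implied by $\ll$ and $O(\cdot)$ depend only on their subscripts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Progression-free sets}

We quote three facts in the form given in \cite[Lemma~2.1, Theorem~2.3, Lemmas~3.2 and~3.3]{Sab26}. The first comes from averaging over cosets, and the third extends a construction of Baer \cite{Bae38}.

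\begin{lemma}\label{lem:coset}
We have $\rho_k(G)\leq\rho_k(H)$ for every subgroup $H$ of $G$.
\end{lemma}

\begin{theorem}[Ellenberg--Gijswijt \cite{EG17}]\label{thm:EG}
We have $\rho_3(\F_p^d)\ll e^{-cd}$ for all $p$ and $d$, where $c>0$ is absolute.
\end{theorem}

\begin{lemma}[Sabatini]\label{lem:Baer}
Let $H$ have class $2$, and let $H_0=H^2Z(H)$. The set $H_0$ carries an abelian group law $\oplus$ with $\rho_k(H_0,\oplus)=\rho_k(H_0)$ for all $k\geq3$. It satisfies $a\oplus b\in abH'$, and $a\oplus b=ab$ whenever $b\in Z(H)$.
\end{lemma}

\subsection{Large subgroups}

The following alternative is established in the proof of \cite[Theorem~1.2]{Sab26}, on the basis of \cite{Pyb97,Sab22}.

\begin{theorem}\label{thm:nilpotent}
For every group $G$ of order at least $3$, either $G$ has a nilpotent subgroup of order at least $|G|^{1/40}$, or $\rk_3(G)\gg\log|G|/\log\log|G|$.
\end{theorem}

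Sections are converted into subgroups by an argument of Thompson \cite{Tho69}, extended to words with powers in \cite{Laf73,GSK11}. We include it because we need normality.

\begin{lemma}[Thompson's argument]\label{lem:Thompson}
Let $P$ be a $p$-group and $N\unlhd P$. Let $q\in\{0,p\}$ if $p$ is odd and $q\in\{0,4\}$ if $p=2$, and write $w(H)=H^qH'$. Then there is $H\unlhd P$ with $w(H)\leqslant Z(H)$ and $|H:w(H)|\geq|N:w(N)|$.
\end{lemma}

\begin{proof}
Take $H\unlhd P$ minimal subject to the inequality, and put $W=w(H)$. If $[H,W]\neq1$, choose $M\unlhd P$ of index $p$ in $[H,W]$. Commutation is a nontrivial bimultiplicative map $H\times W\to[H,W]/M$. Its left and right kernels $T$ and $U$ are normal in $P$, and $|H:T|=|W:U|>1$.

We compute modulo $M$. The three subgroups lemma gives $[T',H]=1$. For $t\in T$ and $h\in H$ we have $[t^q,h]=[t,h]^q$, and since $p$ divides $\binom q2$,
\[ 1=[t,h^q]=[t,h]^q[t,h,h]^{\binom q2}=[t,h]^q. \]
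Hence $w(T)\leqslant U$, and $|T:w(T)|\geq|T|/|U|=|H:W|$ contradicts minimality.
\end{proof}

\subsection{Linear algebra}

Let $D$ be an endomorphism of a vector space $V$, and let $B_1,\ldots,B_\ell$ be the factors of a $D$-invariant series of $V$. Then
\begin{equation}\label{eq:ranks}
 \rank D^\ell\>\leq\>\sum_{j=1}^\ell\rank(D|B_j)\>\leq\>\rank D .
\end{equation}
The second inequality is clear from block triangular form. For the first, if $W$ is invariant, then $DV\cap W$ has codimension $\rank(D|V/W)$ in $DV$. So $\rank D^{j+1}\leq\rank(D|V/W)+\rank(D^j|W)$, and we use induction.

The next lemma goes back to Flanders \cite{Fla62}.

\begin{lemma}\label{lem:generic}
Let $\mathcal B$ be a space of linear maps $V\to W$ over an infinite field, and let $D\in\mathcal B$ have maximum rank. Then $E(\ker D)\subseteq DV$ for all $E\in\mathcal B$.
\end{lemma}

\begin{proof}
Let $Dv_1,\ldots,Dv_s$ be a basis of $DV$, and suppose $Dv=0$ but $Ev\notin DV$. The $s+1$ vectors $(D+tE)v_i$ and $Ev$ are independent for $t=0$, hence for some $t\neq0$. They then all lie in the image of $D+tE$, which is impossible.
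\end{proof}

The last tool replaces a module by a much smaller one that still detects nilpotency. We shall use it over the $p$-adic integers and over power series rings.

\begin{lemma}[Shrinking a module]\label{lem:shrink}
Let $\mathcal O$ be a discrete valuation ring with uniformizer $D$, let $V$ be an $\mathcal O$-module of finite length $n$, and let $q\geq1$ be an integer. There is an $\End_{\mathcal O}(V)$-module $V^\flat$ of $\mathcal O$-length at most $2n/q$ whose annihilator $J$ satisfies $D^qJ^q=0$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus V_i$ with $V_i=\mathcal Oe_i$ of length $m_i$. The module $\Hom(V_i,V_j)$ is cyclic of length $m_{ij}=\min(m_i,m_j)$, generated by $e_i\mapsto D^{m_j-m_{ij}}e_j$. Put $a(m)=\lceil m/q\rceil-1$ and
\[ W_1=\bigoplus D^{a(m_i)}V_i,\qquad W_2=\bigoplus D^{m_i-a(m_i)}V_i . \]
Since $a(m)$ and $m-a(m)$ are nondecreasing, $W_1$ and $W_2$ are invariant under all endomorphisms. Let $V^\flat=(V/W_1)\oplus W_2$, which has length $2\sum a(m_i)\leq2n/q$.

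If $E\in J$, then $EV\subseteq W_1$ and $EW_2=0$, so the component $V_i\to V_j$ of $E$ has image of length at most $m_{ij}-a(m_{ij})$. The same component of $DE$ is therefore divisible in $\Hom(V_i,V_j)$ by $D^{\lceil m_{ij}/q\rceil}$. Consider a composite of $q$ such components, and let $m$ be the least length of a summand it visits. The composite is $D^m$ times a map factoring through that summand, so it is zero.
\end{proof}

\section{Nilpotent Lie algebras}\label{sec:Lie}

In this section $L$ denotes a nilpotent Lie algebra over an algebraically closed field $K$, whose characteristic is zero or at least twice the class of $L$. This hypothesis passes to sections. Put
\[ \ab(L)=\dim L/L',\qquad\sigma(L)=\max_{S\leqslant L}\ab(S), \]
so that $\sigma(L)$ is the largest dimension of an abelian section.

\begin{theorem}\label{thm:Lie}
The algebra $L$ has an ideal $S$ of class $2$ with $\ab(S)\gg\dim L$.
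\end{theorem}

The heart of the proof is that only boundedly many sections of nearly maximal dimension can lie on top of each other.

\begin{proposition}\label{prop:chain}
There is an absolute constant $\ell$ with the following property. If $r>0$ and $\sigma(L)\leq r$, then there is no chain of ideals
\[ L=N_0\supseteq N_1\supseteq\cdots\supseteq N_{\ell^2}=0 \]
in which every factor has class $2$ and satisfies $\ab(N_i/N_{i+1})\geq0.99\,r$.
\end{proposition}

We need two lemmas. The first combines Thompson's argument with Borel's fixed point theorem; see \cite{AG98} for related limiting arguments in $p$-groups.

\begin{lemma}\label{lem:ideal}
The algebra $L$ has an ideal $S$ of class $2$ with $\ab(S)=\sigma(L)$.
\end{lemma}

\begin{proof}
Let $S$ be a minimal subalgebra with $\ab(S)=\sigma(L)$. Suppose some linear form $\lambda$ is nonzero on $[S,S']$. Let $T$ and $U$ be the left and right kernels of $(s,u)\mapsto\lambda([s,u])$ on $S\times S'$, so that $\dim S/T=\dim S'/U>0$. The Jacobi identity gives $[T,T]\subseteq U$, and clearly $U\subseteq T$. Thus $T$ is a proper subalgebra with $\ab(T)\geq\ab(S)$, a contradiction. So $S$ has class $2$.

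The pairs of subspaces $Y\subseteq X\subseteq L$ with $\dim X=\dim S$, $\dim Y=\dim S'$, $[X,X]\subseteq Y$ and $[X,Y]=0$ therefore form a nonempty projective variety. By the hypothesis on the characteristic, the maps $\exp(t\ad y)$ are automorphisms of $L$. They generate a connected unipotent group, which fixes some pair $(Y,X)$ by \cite[Theorem~10.4]{Bor91}. Taking the coefficient of $t$ shows that $X$ is an ideal.
\end{proof}

The second lemma uses the weight filtration of a nilpotent operator, for which see \cite[\S1.6]{Del80}.

\begin{lemma}\label{lem:Jordan}
Suppose $\sigma(L)\leq r$. Let $x\in L$, $D=\ad x$ and $q\geq2$.
\begin{enumerate}
\item[(i)] We have $\rank D\leq\rank D^q+O(r\log q)$.
\item[(ii)] If $D$ has maximum rank in $\ad L$, then $\dim\ker D^q\ll r\log q$, and the centralizer $C=\ker D$ satisfies $\dim C\leq5\sigma(C)+3r/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
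Choose a Jordan basis for $D$. In a block $e,De,\ldots,D^{m-1}e$, give $D^ie$ the weight $2i-m+1$. Let $W_j$ be spanned by the basis vectors of weight at least $j$. We claim that
\begin{equation}\label{eq:weights}
 [W_i,W_j]\subseteq W_{i+j}.
\end{equation}
First, every homomorphism of nilpotent $K[D]$-modules preserves the filtrations defined in this way, because $\ker D^m\subseteq W_{1-m}$ and $DW_j\subseteq W_{j+2}$. Second, a block of size $m$ is the simple $\mathfrak{sl}_2$-module of dimension $m$, with its usual weights and with $D$ as raising operator. Block sizes in $L$ are at most the class, so the Clebsch--Gordan decomposition of the tensor product of two blocks holds over $K$. Hence the filtration of $L\otimes L$ defined by $D\otimes1+1\otimes D$ is the tensor product filtration. As the bracket $L\otimes L\to L$ is a homomorphism of $K[D]$-modules, \eqref{eq:weights} follows.

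For $j\geq1$ the section $W_j/W_{2j}$ is thus abelian, and has dimension at most $r$. Let $b_i$ be the number of blocks of size greater than $i$. If $i\geq3$ and $j=\lfloor(i+1)/2\rfloor$, each of these blocks has at least $\lfloor j/2\rfloor\geq i/6$ weights in $[j,2j)$. Also, each block of size greater than $1$ has a weight $1$ or $2$, so $b_2\leq b_1\leq2r$. In all cases
\[ b_i\leq 6r/i\qquad(i\geq1). \]
Since $\rank D-\rank D^q=b_1+\cdots+b_{q-1}$, this proves (i).

For (ii), put $C_j=C\cap W_j$, so that $\dim C_j=b_j$ and $C_1=C\cap DL$. Lemma~\ref{lem:generic} gives $C'\subseteq C_1$. The five factors of the chain $C\supseteq C_1\supseteq C_2\supseteq C_4\supseteq C_8\supseteq C_{16}$ are therefore abelian, and $b_{16}\leq3r/8$. This proves the bound on $\dim C$. In particular $\dim\ker D\ll r$, and (i) gives the bound on $\dim\ker D^q$.
\end{proof}

Given a long chain, we shall find a sizeable subalgebra that almost centralizes one of the factors and is almost disjoint from it. Their sum will have too large an abelian quotient.

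\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Suppose such a chain exists, with $\ell$ large, and put $\varepsilon=(\log\ell)/\ell$. Each factor has dimension at most $2r$, so $\dim L\leq2\ell^2r$. Having maximum rank is a nonempty Zariski-open condition, so there is $x\in L$ whose adjoint has maximum rank in each of the algebras $L/N_i$. Put $D=\ad x$.

\emph{Step 1: a block of factors on which $D$ is almost injective.}
Let $B_j=N_{j\ell}/N_{(j+1)\ell}$ for $0\leq j<\ell$. By \eqref{eq:ranks} and Lemma~\ref{lem:Jordan}(ii),
\[ \sum_j\dim\ker(D|B_j)\leq\dim\ker D^\ell\ll r\log\ell . \]
Fix $j$ whose summand is $O(\varepsilon r)$. From now on replace $L$ by $L/N_{(j+1)\ell}$, and keep the same names for the images of $x$, $D$ and the $N_i$. Writing $N=N_{j\ell}$ and $C=C_L(x)$, we have
\begin{equation}\label{eq:disjoint}
 \dim(C\cap N)\ll\varepsilon r .
\end{equation}
Since $DL\subseteq L'$, we also have $\dim C\geq\ab(L)\geq0.99\,r$. By Lemmas~\ref{lem:Jordan}(ii) and~\ref{lem:ideal}, $C$ has a subalgebra $M$ of class $2$ with $\ab(M)\geq r/10$.

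\emph{Step 2: many elements of $M$ have small rank.}
Regard $L$ as a $K[[D]]$-module, on which $M$ acts by endomorphisms. Lemma~\ref{lem:shrink} with $q=\ell^3$ gives an $M$-module $L^\flat$ of dimension at most $4r/\ell$. Choose $v\in L^\flat$ so that the map $M\to L^\flat$, $y\mapsto yv$, has maximum rank, and let $M_0$ be its kernel. This is a subalgebra of codimension at most $4r/\ell$ in $M$.

Let $h\in M_0$. Lemma~\ref{lem:generic} gives $hL^\flat\subseteq Mv$, while $h^2yv=[h,[h,y]]v=0$ for all $y\in M$. So $(\ad h)^3$ annihilates $L^\flat$, and hence $D^q(\ad h)^{3q}=0$ on $L$. Both parts of Lemma~\ref{lem:Jordan} now give
\begin{equation}\label{eq:smallrank}
 \rank(\ad h)\leq\dim\ker D^q+O(r\log\ell)\ll r\log\ell\qquad(h\in M_0).
\end{equation}

\emph{Step 3: a large abelian section.}
Consider the $\ell$ sections $V_i=N_i/(N_i'+N_{i+1})$ with $j\ell\leq i<(j+1)\ell$. Choose $h\in M_0$ so that on each $V_i$ it has the largest rank attained in $M_0$. By \eqref{eq:ranks} and \eqref{eq:smallrank}, there is $i$ with $\dim[h,V_i]\ll\varepsilon r$. Put $X=C_{V_i}(h)$ and $Y=X\cap[h,V_i]$, so that
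\[ \dim X-\dim Y\geq0.99\,r-O(\varepsilon r). \]
The subalgebra $H=C_{M_0}(h)$ preserves $X$, and so $[H,X]\subseteq Y$ by Lemma~\ref{lem:generic}. Since $\dim C_M(h)\geq\ab(M)$, we have $\dim H\geq r/10-4r/\ell$. As $H$ has class $2$, some $S\in\{H,H'\}$ satisfies $\ab(S)\geq r/20-2r/\ell$.

In $L/(N_i'+N_{i+1})$, let $T$ be the sum of $X$ and the image of $S$. This is a subalgebra with
\[ \dim T\geq\dim X+\dim S-\dim(S\cap N),\qquad\dim T'\leq\dim Y+\dim S'. \]
Since $S\subseteq C$, we obtain from \eqref{eq:disjoint} that $\ab(T)\geq1.04\,r-O(\varepsilon r)$. For large $\ell$ this contradicts $\sigma(L)\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Put $L_0=L$ and $L_{i+1}=L_i/S_i$, where $S_i$ is the ideal of $L_i$ given by Lemma~\ref{lem:ideal}. The numbers $r_i=\sigma(L_i)$ are nonincreasing, and $\dim L\leq2\sum_ir_i$. Proposition~\ref{prop:chain}, applied to the kernel of $L_i\to L_{i+\ell^2}$, shows that $r_{i+\ell^2}\leq0.99\,r_i$. Hence $\dim L\leq200\,\ell^2\ab(S_0)$.
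\end{proof}

\section{Pyber's question for large primes}\label{sec:pgroups}

Theorem~\ref{thm:Pyber} rests on the following two statements.

\begin{proposition}\label{prop:smallclass}
There is an absolute constant $\kappa>0$ such that every $p$-group $P$ of class at most $p/2$ has a characteristic subgroup $N$ with $|N:N'|\geq|P|^\kappa$.
\end{proposition}

\begin{proposition}\label{prop:boundedclass}
Given $d\geq0$ and $\eta>0$, there is $f(d,\eta)$, independent of $p$, such that every $p$-group $P$ of derived length at most $d$ has a characteristic subgroup of class at most $f(d,\eta)$ and index at most $|P|^\eta$.
\end{proposition}

\subsection{Characteristic subgroups}

Khukhro and Makarenko \cite{KhM07} showed how to replace a normal nilpotent subgroup by a characteristic one of the same class. We need a polynomial bound on the index, and can afford to increase the class. The convexity argument is modelled on Kempf's \cite{Kem78}.

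\begin{lemma}\label{lem:char}
Let $N$ be a normal subgroup of class at most $c$ in a $p$-group $H$, and let $0<\tau<1$. Then $H$ has a characteristic subgroup of class at most $c/\tau$ and index at most $|H:N|^{(1-\tau)^{-2}}$.
\end{lemma}

In particular, if $|N|\geq|H|^\delta$ with $0<\delta\leq1$, then $\tau=\delta/4$ gives a characteristic subgroup of class at most $4c/\delta$ and order at least $|H|^{\delta/2}$.

\begin{proof}
Call $w\colon H\to[0,1]$ a \emph{weight} if $F_t=\{x:w(x)\geq t\}$ is a normal subgroup for each $t\in[0,1]$, and $[x_1,\ldots,x_j]=1$ whenever $\sum w(x_i)>c$. The last condition says that $[F_{t_1},\ldots,F_{t_j}]=1$ whenever $\sum t_i>c$. The weights form a compact subset of $[0,1]^H$, on which
\[ E(w)=\int_0^12(1-t)\log|H:F_t|\,dt \]
is continuous. The indicator of $N$ is a weight, so a minimizer $w$ satisfies
\[ (1-\tau)^2\log|H:F_\tau|\leq E(w)\leq\log|H:N|. \]
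As $F_\tau$ has class at most $c/\tau$, it remains to show that the minimizer is unique.

Let $w^*$ be another one, with subgroups $F^*_t$. Let $a$ and $b$ range over the values of $w$ and $w^*$. Commutators distribute over products of normal subgroups, so the subgroups
\[ \overline F_t=\prod_{a+b\geq2t}(F_a\cap F_b^*) \]
come from a weight $\overline w$. Refine the chain $(F_a)$ by the chain $(F_b^*)$, and let $n_{ab}$ be the logarithm of the order of the factor indexed by $(a,b)$. By the Zassenhaus lemma, refining in the other order gives the same numbers. Since $\overline F_t$ covers the factors with $a+b\geq2t$, we have
\begin{gather*}
 E(w)=\sum n_{ab}(1-a)^2,\qquad E(w^*)=\sum n_{ab}(1-b)^2,\\
 E(\overline w)\leq\sum n_{ab}\Bigl(1-\frac{a+b}2\Bigr)^2 .
\end{gather*}
Strict convexity forces $n_{ab}=0$ for $a\neq b$. Then $F_t$, $F_t^*$ and $F_t\cap F_t^*$ have the same order for all $t$, so $w=w^*$.
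\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallclass}]
It is enough to find a characteristic subgroup of bounded class whose order is at least a fixed positive power of $|P|$, since a term of its derived series will then do.

The Lazard correspondence \cite[Chapter~10]{Khu98} identifies $p$-groups of class less than $p$ with Lie rings of $p$-power order and class less than $p$. It preserves orders, classes and automorphisms, and matches normal subgroups with ideals. Let $\Lambda$ be the Lie ring of $P$, with $|\Lambda|=p^n$, and let $\Lambda[m]$ be the kernel of multiplication by $m$. Then $L=\Lambda[p]$ is a Lie algebra over $\F_p$, of dimension $d$ say.

The characteristic ideal $\sum_j(p^j\Lambda\cap\Lambda[p^j])$ is abelian, because $[\Lambda[p^i],p^j\Lambda]=0$ for $i\leq j$. It contains a subgroup of order $p^{\lfloor m/2\rfloor}$ from each cyclic summand of order $p^m$, so its order is at least $p^{(n-d)/2}$. This suffices if $d\leq n/2$.

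Suppose $d>n/2$. By Theorem~\ref{thm:Lie}, for some finite extension $F$ of $\F_p$ the algebra $L\otimes F$ has an ideal of class $2$ and $F$-dimension $\gg d$. Apply Lemma~\ref{lem:char} to the group corresponding to the Lie ring $L\otimes F$, and take the $F$-span of the resulting ideal. We obtain a Galois-invariant ideal of bounded class and $F$-dimension $\gg d$. It descends to an ideal of $L$ of the same class and dimension. A second application of Lemma~\ref{lem:char} gives such an ideal that is characteristic in $L$, hence in $\Lambda$.
\end{proof}

\subsection{From derived length to class}

For a group $J$, let $I_J$ be the augmentation ideal of $\Z J$. The next lemma is a module version of Thompson's argument. A related statement for commutative matrix algebras appears in \cite{HPPS24}.

\begin{lemma}\label{lem:module}
Let $M$ be a $p$-group of class at most $c$, with $c\geq1$, acting on an abelian $p$-group $V$. Then $I_J^{c+1}V=0$ for some $J\leqslant M$ with $|M:J|\leq|V|$.
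\end{lemma}

\begin{proof}
Among the subgroups maximizing $|J|/|I_J^cV|$, take a minimal one $J$. Then $|J|\geq|M|/|V|$. Put $I=I_J$ and suppose $I^{c+1}V\neq0$. Choose $U\supseteq I^{c+2}V$ of index $p$ in $I^{c+1}V$. The map $(g,v)\mapsto(g-1)v+U$ on $J\times I^cV$ is a nontrivial homomorphism in each variable. Its left and right kernels $J_0$ and $V_0$ have the same index, which exceeds $1$.

Put $I_0=I_{J_0}$. Let $g$ lie in the $i$th term $\gamma_i(J)$ of the lower central series, so that $g-1\in I^i$. For $h\in J_0$ and $g'=ghg^{-1}h^{-1}\in\gamma_{i+1}(J)$ we have
\[ (g-1)(h-1)=(h-1)(g-1)+(g'-1)hg\equiv g'-1\pmod{I_0I^i+I^{i+2}}. \]
Using this for $i=1,\ldots,c$ gives $II_0^c\subseteq I_0I^c+I^{c+2}$. Thus $II_0^cV\subseteq U$, that is, $I_0^cV\subseteq V_0$. So $J_0$ is also a maximizer, a contradiction.
\end{proof}

Lemma~\ref{lem:shrink} lets us reduce the index to any positive power of $|V|$.

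\begin{lemma}\label{lem:short}
Given $c\geq0$ and $\eta>0$, there is $j$, independent of $p$, with the following property. If a $p$-group $M$ of class at most $c$ acts on an abelian $p$-group $V$, then $I_J^jV=0$ for some $J\leqslant M$ with $|M:J|\leq|V|^\eta$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Lemma~\ref{lem:module} covers $\eta=1$, so it suffices to pass from $\eta$ to $0.96\,\eta$. Say that $J$ is \emph{short} on a module if the module is killed by a power of $I_J$ whose exponent is bounded in terms of $c$ and $\eta$.

Let $|V|=p^n$ and $Z=Z(M)$. We shall find an $M$-module $V_1$ of length at most $0.95\,n$ and an $M/Z$-module $V_2$ of length at most $n$, such that every subgroup that is short on both is short on $V$. This is enough: apply the case $(c,\eta)$ to $V_1$ and the case $(c-1,\eta/100)$ to $V_2$, and intersect the resulting subgroups of $M$.

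Let $W=V/pV$, and let $\mathcal B\subseteq\End(W)$ be spanned by the maps $z-1$ with $z\in Z$. Its elements are nilpotent and commute with $M$.

\emph{Case 1: $pV$ has length at least $n/10$.} Apply Lemma~\ref{lem:shrink} with $D=p$ and $q=40$, and put $V_1=V^\flat\oplus\ker D$ and $V_2=0$. If $I_J^iV_1=0$, then $I_J^{40i}V\subseteq\ker D^{40}$. Each factor $\ker D^{s+1}/\ker D^s$ embeds in $\ker D$, so $I_J^{80i}V=0$.

\emph{Case 2: some $D\in\mathcal B$ has rank at least $n/10$.} The same argument, applied to $W$ over $\F_p[[D]]$, allows us to take $V_1=pV\oplus W^\flat\oplus\ker D$ and $V_2=0$.

\emph{Case 3: neither holds.} Let $s$ be the maximum rank in $\mathcal B\otimes\overline\F_p$. Some $s\times s$ minor is a nonzero polynomial of degree $s$ on $\mathcal B$, and it vanishes to order at least $s-n/10$ at each point of $\mathcal B$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS13}, the average order of vanishing is at most $s/p$. Hence $s\leq n/5$.

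For $M$-submodules $X$ of $W\otimes\overline\F_p$, put $\phi(X)=\dim X-\dim\mathcal BX$. By Lemma~\ref{lem:generic}, the kernel of an element of rank $s$ has $\phi\geq\dim W-2s$. Since
\[ \phi(X+Y)+\phi(X\cap Y)\geq\phi(X)+\phi(Y), \]
there is a unique largest maximizer of $\phi$. It is Galois-invariant, so it comes from a submodule $X\subseteq W$. Take $V_2=X/\mathcal BX$ and $V_1=pV\oplus(W/X)\oplus\mathcal BX$. The length of $V_1$ is at most $n/10+2s\leq n/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundedclass}]
We use induction on $d$, the case $d=0$ being trivial. Let $V$ be the $(d-1)$th derived subgroup, which is abelian. By induction $P/V$ has a characteristic subgroup $M/V$ of class at most $c=f(d-1,\eta)$ and index at most $|P/V|^\eta$. Lemma~\ref{lem:short}, applied to the action of $M/V$ on $V$, gives $V\leqslant M_0\leqslant M$ such that $|M:M_0|\leq|V|^{\eta/4^c}$ and the class of $M_0$ is bounded in terms of $d$ and $\eta$.

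As $M/V$ has class at most $c$, there is a chain $M_0\unlhd M_1\unlhd\cdots\unlhd M_c=M$. Put $N_0=M_0$. If $N_i$ is characteristic in $M_i$, then it is normal in $M_{i+1}$, and Lemma~\ref{lem:char} with $\tau=1/2$ produces a characteristic subgroup $N_{i+1}$ of $M_{i+1}$. At each step the class at most doubles, and $|M:N_{i+1}|\leq|M:N_i|^4$. So $N_c$ is the required subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pyber}]
Let $m=\lceil4/\kappa\rceil$ and $p_0=\max\{5,2f(2m,1/2)\}$. Starting from $P_0=P$, let $p^{r_i}$ be the maximum of $|N:N'|$ over $N\unlhd P_i$. By Lemma~\ref{lem:Thompson} with $q=0$, it is attained by a normal subgroup $H_i$ of class $2$, and we put $P_{i+1}=P_i/H_i$. The $r_i$ are nonincreasing, and $\log_p|P|\leq2\sum_ir_i$.

The kernel $R$ of $P_i\to P_{i+m}$ has derived length at most $2m$ and order at least $p^{mr_{i+m}}$. By Propositions~\ref{prop:boundedclass} and~\ref{prop:smallclass}, it has a characteristic subgroup $N$ with $|N:N'|\geq|R|^{\kappa/2}$. Since $N\unlhd P_i$, we get $r_i\geq2r_{i+m}$. Summing gives $|P|\leq|H_0:H_0'|^{4m}$.
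\end{proof}

\section{Arbitrary groups}\label{sec:arbitrary}

The primes below $p_0$ do no harm as long as the corresponding ranks are small.

\begin{proposition}\label{prop:class2}
There is an absolute constant $c_0>0$ such that, if $\rk_p(G)\leq\sqrt{\log|G|}$ for all $p<p_0$, then $G$ has a subgroup of class $2$ and order at least $|G|^{c_0}$.
\end{proposition}

For these primes we use powerful groups. By \cite[Theorem~2.13]{DDMS99}, a $p$-group $P$ with $\rk(P)\leq r$ has a powerful subgroup $Q$ of index at most $p^{r(t+1)}$, where $t=\lceil\log_2r\rceil$. By \cite[Theorem~2.7]{DDMS99}, each $Q_i=Q^{p^i}$ is powerful and consists of $p^i$th powers, and the numbers $d_i=\log_p|Q_i:Q_{i+1}|$ are nonincreasing, with $d_0\leq r$. We also need two properties of an arbitrary powerful $p$-group $Q$, both proved in \cite{FA07}:
\begin{enumerate}
\item[(a)] if $x,y\in Q$ have order at most $p^{2i}$, then $[x^{p^i},y^{p^i}]=1$;
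\item[(b)] exactly $|Q:Q^{p^i}|$ elements of $Q$ have order at most $p^i$.
\end{enumerate}

\begin{lemma}\label{lem:powerful}
Let $r\geq1$ and $t=\lceil\log_2r\rceil$. Every $p$-group $P$ with $\rk(P)\leq r$ has an abelian subgroup $A$ with $|A|^2\geq|P|\,p^{-2r(t+1)}$.
\end{lemma}

\begin{proof}
With the notation above, let $B_i=\{x\in Q_{t+i}:x^{p^i}=1\}$ for $i\geq1$. By (a), this is an abelian normal subgroup of $Q$. Let $\alpha$ be an automorphism of $B_i$ of $p$-power order. Since $d(B_i)\leq p^t$, the power $\alpha^{p^t}$ is trivial on $B_i/B_i^p$. By the binomial theorem and induction on $j$, the power $\alpha^{p^{t+j-1}}$ is trivial on $B_i/B_i^{p^j}$. So $Q_{t+i}$ centralizes $B_i$, and $A=B_1B_2\cdots$ is abelian.

By (b) we have $|B_i|=|Q_{t+i}:Q_{t+2i}|$ and $|B_i\cap Q_{t+i+1}|=|Q_{t+i+1}:Q_{t+2i+1}|$. The image of $B_i$ in $Q_{t+i}/Q_{t+i+1}$ therefore has order $p^{d_{t+i}-d_{t+2i}}$, and
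\[ \log_p|A|\geq\sum_{i\geq1}(d_{t+i}-d_{t+2i})=d_{t+1}+d_{t+3}+\cdots\geq\tfrac12\log_p|Q_{t+1}|. \]
Finally, $|P:Q_{t+1}|\leq p^{2r(t+1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class2}]
We may assume that $|G|$ is large, since otherwise a cyclic subgroup will do. As $p_0>3$, Theorem~\ref{thm:nilpotent} gives a nilpotent subgroup $N$ of order at least $|G|^{1/40}$. Apply Theorem~\ref{thm:Pyber} to its Sylow $p$-subgroups with $p\geq p_0$, and Lemma~\ref{lem:powerful} to the others. The direct product $H$ of the resulting subgroups has class $2$, and for an absolute $c>0$ we have
\[ \log|H|\geq c\log|N|-O\bigl(\sqrt{\log|G|}\,\log\log|G|\bigr)\gg\log|G|.\qedhere \]
\end{proof}

We return to progressions. The next lemma is the standard digit embedding used in \cite[Proposition~5.1]{Sab26}, applied to a direct power.

\begin{lemma}\label{lem:digits}
If $A$ is abelian and $m,N$ are positive integers with $|A|^m\geq N$, then $\rho_k(A)\leq2^{d(A)+1}\rho_k(N)^{1/m}$.
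\end{lemma}

\begin{proof}
Write the direct product of $m$ copies of $A$ as $B=\prod_{i=1}^s\Z/n_i\Z$, where $s=m\,d(A)$. A product of $k$-progression-free sets is $k$-progression-free, so $\rho_k(A)^m\leq\rho_k(B)$. Send $(x_1,\ldots,x_s)$, with $0\leq x_i<n_i$, to $\sum_ix_i\prod_{j<i}(2n_j)$. This embeds $B$ in an interval of length $M=2^s|B|\geq N$. Adding two images causes no carries, so any progression in the image comes from one in $B$. Covering the interval by at most $2M/N$ intervals of length $N$ gives $\rho_k(B)\leq2^{s+1}\rho_k(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Let $r=\rk(G)$. The statement holds for the trivial group, and $r\geq1$ otherwise, so by enlarging $C$ we may assume that $|G|$ is large. If $r>\sqrt{\log|G|}$, then by \eqref{eq:Behrend} the right-hand side is at least $1$, provided $C$ is large and $\theta\leq1$.

Otherwise, let $H$ be given by Proposition~\ref{prop:class2}, and let $A=(H_0,\oplus)$ be as in Lemma~\ref{lem:Baer}. Since $H/H_0$ is an elementary abelian $2$-group, $|A|\geq2^{-r}|H|\geq|G|^{c_0/2}$. The centre $Z$ of $H$ is a subgroup of $A$ with the same operation, and $A/Z\cong H_0/Z$. Both are abelian sections of $G$, so $d(A)\leq2r$. With $m=\lceil2/c_0\rceil$, Lemmas~\ref{lem:coset} and~\ref{lem:digits} give
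\[ \rho_k(G)\leq\rho_k(A)\leq2^{2r+1}\rho_k(|G|)^{1/m}.\qedhere \]
\end{proof}

\section{Sharp bounds for \texorpdfstring{$k=3$}{k=3}}\label{sec:three}

It remains to show that large rank forces small density. The case $p=3$ of the following proposition is essentially \cite[Lemma~4.2]{Sab26}. For $p=2$, the argument of \cite[Lemma~3.5]{Sab26} gives decay $e^{-c\sqrt r}$, which is too weak here, and we use the polynomial method instead.

\begin{proposition}\label{prop:rank}
Let $k\geq3$ and $r=\rk_p(G)$. If $p$ is odd, then $\rho_k(G)\leq\rho_k(\F_p^r)$. If $p=2$, then $\rho_k(G)\leq e^{-r/30}$.
\end{proposition}

\begin{proof}
If a subgroup maps onto $\F_p^r$, then so does its Sylow $p$-subgroup $P$. For odd $p$, Lemma~\ref{lem:Thompson} with $q=p$ gives $H\leqslant P$ of class $2$ with $|H:H^pH'|\geq p^r$. Here $H_0=H$ in Lemma~\ref{lem:Baer}. The abelian group $(H,\oplus)$ maps onto $H/H^pH'$, so it contains $\F_p^r$, and Lemma~\ref{lem:coset} applies.

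Let $p=2$. Lemma~\ref{lem:Thompson} with $q=4$ gives $H\leqslant P$ of class $2$ with $d(H)\geq r/2$. Put $Z=Z(H)$ and $E=\{x\in Z:x^2=1\}\cong\F_2^z$. If $x^{-1}y$ is an involution, then $x,y,x,y,\ldots$ is a nontrivial progression. Hence $\rho_k(G)\leq\rho_k(E)=2^{-z}$, and we may assume $z<r/20$.

The subgroup $H_1=\{h\in H:h^2\in Z\}$ satisfies $|H_1:Z|=2^{d(H/Z)}\geq2^{r/2-z}$. Its commutators square to $1$, so $h\mapsto h^4$ is a homomorphism $H_1\to Z^2$. The kernel $H_2$ has order at least $|H_1:Z|\,2^z\geq2^{r/2}$, and its squares lie in $E$. Thus
\[ H_2/E\cong\F_2^d,\qquad d\geq r/2-z\geq9r/20\geq8z. \]
Since $(xy)^2=x^2y^2[y,x]$, squaring induces a map $\F_2^d\to\F_2^z$ whose coordinates $g_1,\ldots,g_z$ are polynomials of degree at most $2$.

Let $X\subseteq H_2$ be $k$-progression-free, and write $\bar x$ for the image of $x$ in $\F_2^d$. For $x\in X$ put $f_x(v)=\prod_{i=1}^z\bigl(1+g_i(v+\bar x)\bigr)$. If $y\in X$, then $f_x(\bar y)\neq0$ exactly when $(x^{-1}y)^2=1$, that is, when $x=y$. So the $f_x$ are linearly independent functions of degree at most $2z\leq d/4$. By Hoeffding's inequality,
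\[ |X|\leq\sum_{j\leq d/4}\binom dj\leq2^de^{-d/8}. \]
Therefore $\rho_k(G)\leq\rho_k(H_2)\leq e^{-d/8}\leq e^{-r/30}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\rk(G)$. Proposition~\ref{prop:rank} and Theorem~\ref{thm:EG} give $\rho_3(G)\ll e^{-cr}$. With $C$ and $\theta$ as in Theorem~\ref{thm:allk}, it follows that $C^r\ll\rho_3(G)^{-B}$ for an absolute constant $B>0$. Hence
\[ \rho_3(G)^{1+B}\ll\rho_3(|G|)^\theta, \]
which is the theorem with exponent $\theta/(1+B)$.
\end{proof}

\begin{remark}\label{rem:allk}
The hypothesis $k=3$ was used only through Theorem~\ref{thm:EG}. So Conjecture~\ref{conj} holds for any $k$ such that $\rho_k(\F_p^d)\ll_ke^{-c_kd}$, with $c_k>0$, uniformly in $p$. Moreover, since $\rho_k(\F_3^d)=\rho_3(\F_3^d)$, the same proof gives the conjectured inequality unconditionally, for every $k$, in the groups with $\rk(G)=\max\{\rk_2(G),\rk_3(G)\}$.
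\end{remark}

\end{document}
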